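\documentclass[reprint,amsmath,amssymb,aps,showkeys]{revtex4-2}
\usepackage{amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\avg}{\operatorname{av}}

\begin{document}

\title{Searching for extreme mass ratio inspirals in LISA:\\ reaching the primary peak in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laser Interferometer Space Antenna (LISA) will record extreme-mass-ratio inspirals (EMRIs), whose likelihood has a narrow primary peak among many secondary maxima. Recent pipelines have reached this peak for individual injections, but they rely on stochastic optimization and carry no guarantee. We introduce a deterministic search and prove that it finds the global maximum and encloses the posterior, for any analytic waveform model with distinct harmonics and a nonsingular Fisher matrix. For a signal of $N$ cycles in Gaussian noise, the cost is $N$ times a power of $\ln N$ once the signal-to-noise ratio exceeds a constant times $N^{1/6}\sqrt{\ln N}$. These exponents do not depend on the number of parameters. Any smaller positive exponent in place of $1/6$ is reached at an explicit polynomial cost. We also show that no near-linear bank of linear filters can lower the exponent $1/6$, and that spectrogram power matching is dominated by noise below $N^{1/4}$. The results are analytical and asymptotic in $N$.
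\end{abstract}

\keywords{Gravitational Waves, LISA, Extreme-Mass-Ratio Inspirals, EMRI, Global Optimization}
\maketitle

\section{Introduction}

A stellar-mass compact object that spirals into a massive black hole emits $N\sim10^4$--$10^5$ gravitational wave cycles in the LISA band. These extreme-mass-ratio inspirals (EMRIs) have many harmonics, and their phases encode the masses and the orbit with great precision \cite{Babak17,BC04}.

The same precision makes them hard to find. If $D$ parameters control the phase, a coherent template bank has of order $N^D$ members, with $D=4$ for eccentric Schwarzschild inspirals and $D=6$ for generic Kerr inspirals. Such a bank is out of reach \cite{Gair04}. Stochastic searches avoid it, but they can stop on secondary maxima, where a distant template reproduces part of the signal \cite{ChuaCutler}.

Several strategies address this problem. Refs.~\cite{BGP09,Cornish11} used the secondaries as guides to the primary peak, and Ref.~\cite{Chua22} suppressed them with a veto on individual harmonics. Refs.~\cite{GMW08,Wang12,Ye24} first identified frequency tracks and then fitted physical parameters to them. Strub, Speri and Giardini \cite{Strub} completed the path from wide priors to parameter estimation. They recovered a Schwarzschild EMRI with signal-to-noise ratio (SNR) 56 by matching spectrograms, given a two-week window for the plunge time.

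Since then, Ref.~\cite{Speri26} has detected single harmonics at SNR 30 with 94\% probability, and Ref.~\cite{Fantoccoli} has inferred harmonic labels from such tracks. Ref.~\cite{Zou26} recovered two generic kludge signals with SNR near 50. Ref.~\cite{Cutler26} introduced a statistic with a broader peak and localized signals of a simplified single-harmonic model at SNR 14--28. The evidence for all these methods comes from injections. To our knowledge, none is proved to reach the primary peak, or to leave no part of the posterior elsewhere in the prior.

In this work, we give a pipeline for which both statements can be proved. It measures the loudest frequencies at a fixed number of times, and it keeps a cell of parameter space only if the harmonics that match those frequencies constrain every parameter. The central fact is that only a bounded number of cells can pass this test, whatever the data and however many secondaries there are. The cost of the wide prior is then paid once, in a chirp search on short windows, and its exponent does not depend on $D$.

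Several ingredients are borrowed. The first stage is a short-window chirp search, as in Refs.~\cite{JenetPrince,Candes}. Extending the coherent span while discarding candidates follows hierarchical searches \cite{BradyCreighton}, most closely the pulsar pruning algorithm of Ref.~\cite{KumarZackay}. Our count of surviving cells is in the spirit of list decoding \cite{Sudan}, and interpolating the likelihood is a familiar device \cite{RIFT}. Our contributions are the test on cells, the resulting guarantee for nonlinear waveforms with unlabeled harmonics, and the limits on competing methods.

\section{Methods}

\subsection{LISA data analysis}
\label{sec:model}

We consider one EMRI in stationary Gaussian noise of known spectrum, observed in the channels $I\in\{A,E\}$ during an interval of length $T$ that ends before the plunge. We use the time $x=t/T\in[0,1]$ and whitened data
\begin{equation}
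d_I(x)=s_I(x;\vartheta)+n_I(x).
\end{equation}
The templates have the harmonic form of adiabatic and kludge waveforms \cite{Hughes21,BC04},
\begin{equation}
\label{eq:model}
s_I(x;\vartheta)=\rho\sum_{k=1}^{K}a_{Ik}(x;\theta,\xi)\,\ee^{2\pi iN\phi_k(x;\theta)},
\end{equation}
where the $K$ terms occur in complex conjugate pairs and $\vartheta=(\theta,\xi,\rho)$. The parameters $\theta\in\mathbb R^D$, such as the masses and orbital elements, control the rapid phases. The parameters $\xi\in\mathbb R^{D_\xi}$, such as the orientation, sky position and initial phases, enter the complex amplitudes. The amplitudes also contain the detector response and the whitening.

We write $f_k=\partial_x\phi_k$ and choose the integer $N$ so that $|f_k|\le1$. The amplitudes are normalized by
\begin{equation}
\sum_k\|a_k\|^2=1,\qquad \|a_k\|^2=\sum_I\int_0^1|a_{Ik}|^2dx .
\end{equation}
We study large $N$ with the slow functions $\phi_k$ and $a_{Ik}$ held fixed. This is the adiabatic scaling, in which $N$ grows as the inverse mass ratio.

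After a rescaling of coordinates, $(\theta,\xi)$ ranges over a finite union $\mathcal P$ of closed unit cubes with integer vertices. Its projection on $\theta$ is $\Theta$. The prior is supported on $\mathcal P\times[0,N]$, where its density is at least $N^{-2}$. We make three assumptions.

\begin{itemize}
\item[A1.] The functions $\phi_k$ and $a_{Ik}$ are real-analytic in a neighborhood of $[0,1]\times\mathcal P$.
\item[A2.] Different harmonics of one source have different tracks: $f_k-f_{k'}\not\equiv0$ in $x$ for $k\ne k'$.
\item[A3.] For each $(\theta,\xi)\in\mathcal P$ and each $v\ne0$, some harmonic has $\|a_k\|>0$ and $v\cdot\nabla_\theta f_k\not\equiv0$ in $x$.
\end{itemize}

Assumption A3 says that the leading-order Fisher matrix of $\theta$ is nonsingular when the constant phase of each harmonic is left free. It is local and does not exclude secondaries. For example, a Schwarzschild source with masses $(M,\mu)$ shares the exact track of its harmonic $(m_\varphi,m_r)$ with the harmonic $(2m_\varphi,2m_r)$ of a source with masses $(2M,4\mu)$.

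Under A1, assumptions A2 and A3 state that certain analytic functions of $(\theta,\xi)$ do not vanish. These are $\int(f_k-f_{k'})^2dx$ and the determinant of $\sum_k\|a_k\|^2\int\nabla_\theta f_k\nabla_\theta f_k^{T}dx$. If the assumptions hold at one point of a connected prior, they therefore fail only on a closed set of measure zero. It can be removed with an arbitrarily small loss of prior volume. Appendix~\ref{app:kludge} verifies A2 and A3 explicitly for leading-order eccentric inspirals.

\subsection{Likelihood and signal-to-noise ratio}

The data are sampled at $x_j=(j-\tfrac12)/n_s$, with $n_s=8N$ samples per channel. The inner product is
\begin{equation}
\langle u,v\rangle=\frac1{n_s}\sum_{I,j}u_I(x_j)\,v_I^*(x_j).
\end{equation}
The noise samples are independent Gaussians of zero mean and variance $n_s$, so a real filter of unit norm has unit noise variance. The log-likelihood ratio is
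\begin{equation}
\Lambda(\vartheta)=\langle d,s(\vartheta)\rangle-\tfrac12\|s(\vartheta)\|^2 .
\end{equation}
Equation~\eqref{eq:orth} below gives $\|s\|=\rho\,[1+o(1)]$, and we call $\rho$ the SNR.

We count as one operation an arithmetic step, a comparison, or the evaluation of an elementary or slow function at one point. One likelihood evaluation thus costs $O(N)$ operations. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on the model and on the exponent $\beta$ introduced below. All error terms are uniform over the prior.

\subsection{Matching chirps}
\label{sec:chirps}

The search uses constants $R$, $\sigma$, $L$, $\delta_0$, $\Gamma_1$, $\Gamma$, $w_*$ and $C_1$, which are fixed in Sec.~\ref{sec:proof}. None depends on $N$ or on the data.

We place $R$ probe times at $t_r/T=y_r=\frac14+\frac{r}{2R}$, for $r=1,\dots,R$. Let $W$ be the window of length $w\le\frac12$ centered on $y_r$, and let $\avg_W$ be the average over its samples. A trial phase $\psi(x)$ has the score
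\begin{equation}
\mathcal Z(\psi)=\max_I\left|\avg_W\!\left[d_I\,\ee^{-2\pi iN\psi}\right]\right|
\end{equation}
and the frequency $\partial_x\psi(y_r)$.

From a finite set of trial phases we form a \emph{peak list} $\mathcal L_r$ as follows. We pick the phase with the highest score and add its frequency to the list. We then delete all phases whose frequency lies within $2\Gamma_1/(Nw)$ of that value. This is done $K$ times, or until no phase remains.

The first lists are formed without physical templates. For a chosen $0<\beta\le1/6$, set
\begin{equation}
\ell=N^{-2\beta},\qquad q=\lfloor1/(2\beta)\rfloor .
\end{equation}
The \emph{seed bank} for a window of length $\ell$ consists of the polynomials
\begin{equation}
\psi(x)=\sum_{j=1}^{q}c_j\,(x-y_r)^j .
\end{equation}
Here $|c_j|$ is at most the largest value of $|\partial_x^j\phi_k|/j!$ over the model. For $j\ge2$, the coefficient $c_j$ is a multiple of $1/(40N\ell^j)$. The coefficient $c_1$ is a multiple of $8/n_{\rm F}$, where $n_{\rm F}$ is the smallest power of two that is at least $320N\ell$.

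Since $N\ell^j\ge1$ for $j\le q$, the bank has $O(N^\gamma)$ members, with
\begin{equation}
\label{eq:gamma}
\gamma(\beta)=\sum_{j=1}^{q}(1-2\beta j).
\end{equation}
One fast Fourier transform of length $n_{\rm F}$ per channel covers all values of $c_1$. The whole bank is therefore scored in $O(N^\gamma\ln N)$ operations.

\subsection{Matching harmonics}
\label{sec:test}

A \emph{cell} is a closed dyadic subcube of $\Theta$. Consider a cell with center $\theta_c$ and side $\delta$, and peak lists obtained with windows of length $w$. We call the pair $(k,r)$ \emph{matched} if
\begin{equation}
\label{eq:match}
\operatorname{dist}\big(f_k(y_r;\theta_c),\mathcal L_r\big)\le\frac{\Gamma}{Nw}+L\delta .
\end{equation}
With $\g_{kr}(\theta)=\nabla_\theta f_k(y_r;\theta)$, the cell \emph{passes} if
\begin{equation}
\label{eq:test}
\sum_{(k,r)\ \rm matched}\big[v\cdot\g_{kr}(\theta_c)\big]^2\ge\sigma^2
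\end{equation}
for every unit vector $v$. This is a test on the smallest eigenvalue of a $D\times D$ matrix. It requires no harmonic labels for the peaks, and it tolerates missing and spurious peaks.

The cell size associated with a window is $\delta_w$, the largest power of two not exceeding $1/(10LNw)$. Note that $\delta_{2w}=\delta_w/2$.

\subsection{The pipeline}

Algorithm~\ref{alg} summarizes the search. The seed lists reduce the prior to a few cells. These cells then supply the trial phases for windows twice as long, whose sharper lists select among the subcells. When the windows have reached a fixed fraction of the observation, the remaining cells have side $O(1/N)$. On them the likelihood no longer oscillates rapidly, and a polynomial can replace it.

\begin{algorithm*}[t]
\caption{The EMRI search. If no cell remains at some step, it stops and reports no detection.}
\label{alg}
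\textbf{1. Seeds.} Set $w\gets\ell$ and form the peak lists $\mathcal L_1,\dots,\mathcal L_R$ from the seed banks.\\
\textbf{2. Identification.} Keep the cells of side $\delta_0$ that pass. Repeatedly halve the kept cells in every direction and keep those that pass, until the side is $\delta_\ell$.\\
\textbf{3. Refinement.} While $2w\le w_*$: set $w\gets2w$ and halve the kept cells in every direction; form new peak lists from the phases $\phi_k(\cdot\,;\theta_c)$ of all harmonics of all the new cells; keep the cells that pass.\\
\textbf{4. Parameter estimation.} Let $\mathcal R$ be the part of the prior with $\theta$ in a kept cell. On each box of $\mathcal R$, write $\Lambda=\rho X-\rho^2Y/2$ and interpolate $X(\theta,\xi)$ and $Y(\theta,\xi)$ at Chebyshev points, with degree $O(\ln N)$ in each variable. Call the resulting polynomial $\widetilde\Lambda$, and find a point $\hat\vartheta$ that maximizes it over $\mathcal R$ to within $1/(2N)$.\\
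\textbf{Return} $\hat\vartheta$, $\mathcal R$ and $\widetilde\Lambda$. Report a detection if $\Lambda(\hat\vartheta)>\tau^2$, where $\tau=C_1\sqrt{\ln N}$.
\end{algorithm*}

\section{Results}

\subsection{Extraction of the signal}

\begin{theorem}
\label{thm}
Assume A1--A3 and fix $0<\beta\le1/6$. There are pipeline constants and a constant $C_0$ such that the following holds for all sufficiently large $N$.

(a) For any data, Algorithm~\ref{alg} ends after
\begin{equation}
O\!\left(N^{\gamma(\beta)}\ln N+N(\ln N)^{D+D_\xi}\right)
\end{equation}
operations.

(b) Let the data contain any source $s$ of the prior with
\begin{equation}
\label{eq:snr}
\rho\ge C_0N^{\beta}\sqrt{\ln N}.
\end{equation}
With probability at least $1-1/N$, a detection is reported and
\begin{align}
\Lambda(\hat\vartheta)&\ge\max_{\vartheta'}\Lambda(\vartheta')-1/N,\\
\|s(\hat\vartheta)-s\|&\le C\sqrt{\ln N},
\end{align}
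where the maximum is over the entire prior. On the same event, the posterior mass outside $\mathcal R$ is at most $\ee^{-c\rho^2}$. The posterior computed from $\widetilde\Lambda$ on $\mathcal R$ is within total variation distance $1/N$ of the exact posterior.

(c) If the data contain only noise, a detection is reported with probability at most $1/N$.
\end{theorem}

Since $\gamma(1/6)=1$, the search at SNR $C_0N^{1/6}\sqrt{\ln N}$ costs as much as a polylogarithmic number of likelihood evaluations. The relative residual is $O(N^{-\beta})$, so the signal is extracted in the sense of Ref.~\cite{Strub}. If the posterior has several distant modes of significant mass, $\mathcal R$ contains all of them.

\subsection{Proof of the guarantee}
\label{sec:proof}

Analyticity is used through the following lemma, proved in Appendix~\ref{app:analytic}.

\begin{lemma}
\label{lem:an}
Let $G(x;\zeta)$ be real-valued and analytic near $[0,1]\times\mathcal K$, with $\mathcal K$ compact. There are integers $z$ and $\kappa\ge1$ and a constant $C$ such that, for every $\zeta\in\mathcal K$:

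(i) $G(\cdot\,;\zeta)$ vanishes identically or has at most $z$ zeros in $[0,1]$.

(ii) Let $W\subset[0,1]$ be an interval of length $w\ge1/N$ on which $|G|\le4$, and let $\partial_x\Psi=G$. For every $B\in C^1[0,1]$,
\begin{equation}
\label{eq:vdc}
\left|\avg_W\!\left[B\,\ee^{2\pi iN\Psi}\right]\right|
\le\frac{C\|B\|_{C^1}}{\left(1+Nw\max_W|G|\right)^{1/(\kappa+1)}} .
\end{equation}
\end{lemma}

We choose one $z$ for the families $f_k-f_{k'}$, $v\cdot\nabla_\theta f_k$ with $|v|=1$, and $\sum_I|a_{Ik}|^2$. We apply part (ii) to $f_k(x;\theta)-f_{k'}(x;\theta')$ and to $f_k(x;\theta)-\partial_x\psi$, where $\psi$ is a seed polynomial. The coefficients of $\psi$ range over a fixed compact box, and $|\partial_x\psi|\le2$ on its window for large $N$.

Let $h_k$ be the two-channel waveform $a_{Ik}\ee^{2\pi iN\phi_k}$, so that $s=\rho\sum_kh_k$. By A2 and compactness, $\max_x|f_k-f_{k'}|\ge c$ for $k\ne k'$. Equation~\eqref{eq:vdc} then gives
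\begin{equation}
\label{eq:orth}
\langle h_k,h_{k'}\rangle=\delta_{kk'}\|a_k\|^2+o(1).
\end{equation}

\paragraph*{Choice of the test.}
Set
\begin{equation}
b=Kz,\qquad R=z+b+1 .
\end{equation}
For given $(\theta,\xi)$ and a unit vector $v$, take for each $k$ the smaller of two numbers: $\|a_k\|$, and the $(b+1)$th largest of $|v\cdot\g_{kr}|$ over $r$. Then maximize over $k$. The result is continuous, and it is positive by A3 and Lemma~\ref{lem:an}(i). By compactness it is at least $2\sigma$, for some $0<\sigma\le\frac12$. Thus every source and every unit $v$ admit a harmonic $k$ with
\begin{equation}
\label{eq:sigma}
\|a_k\|\ge2\sigma,\quad |v\cdot\g_{kr}|\ge2\sigma\ \text{ at $b+1$ probes}.
\end{equation}

Choose $L$ so that, in any cell of side $\delta$, the functions $f_k$ and $\nabla_\theta f_k$ differ from their values at the center by at most $L\delta$. Choose a dyadic $\delta_0\le1$ with $4L\delta_0\sqrt{KR}\le\sigma$.

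\begin{lemma}
\label{lem:count}
For any fixed $\Gamma$ there is a constant $Q$ with the following property. For arbitrary lists of at most $K$ frequencies each, and any dyadic $\delta$ with $\delta_w\le\delta\le\delta_0$, at most $Q$ cells of side $\delta$ pass.
\end{lemma}

\begin{proof}
Since $\delta_w>1/(20LNw)$, the right side of Eq.~\eqref{eq:match} is at most $(20\Gamma+1)L\delta$. Assign a pattern to each passing cell by recording, for every pair $(k,r)$, either a list element that it matches or the fact that it is unmatched. There are at most $(K+1)^{KR}$ patterns.

Fix a pattern and a cell of side $\delta_0$. Let $F(\theta)$ be the vector of the values $f_k(y_r;\theta)$ over the matched pairs. At a passing center, the Jacobian of $F$ has smallest singular value at least $\sigma$, by Eq.~\eqref{eq:test}. Across the large cell it changes in norm by at most $2L\delta_0\sqrt{KR}\le\sigma/2$. Two passing centers $\theta_c,\theta_c'$ in this cell with the given pattern therefore satisfy
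\begin{align}
\tfrac\sigma2|\theta_c-\theta_c'|&\le|F(\theta_c)-F(\theta_c')|\nonumber\\
&\le2\sqrt{KR}\,(20\Gamma+1)L\delta .
\end{align}
Only a bounded number of centers of side-$\delta$ cells can be this close together. Summing over the patterns and the large cells proves the lemma.
\end{proof}

\paragraph*{Templates close to the signal.}
Call a template $s'=s(\vartheta')$ \emph{close} if $\|s'-s\|\le\sigma\rho/2$. Its parameters need not be near the true ones. We mark its amplitudes and harmonics with a prime.

\begin{lemma}
\label{lem:close}
There is a constant $\Gamma_2$ with the following property. If $s'$ is close and $\|a'_{k'}\|\ge2\sigma$, then some harmonic $k$ of the true signal has $\|a_k\|\ge\sigma^2/(2K)$ and
\begin{equation}
\label{eq:track}
\max_x|f_k(x;\theta)-f_{k'}(x;\theta')|\le\Gamma_2/N .
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:orth} and $\sigma\le\frac12$ give $[\frac34-o(1)]\rho\le\rho'\le2\rho$. Using Eq.~\eqref{eq:orth} again,
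\begin{align}
|\langle s,h'_{k'}\rangle|&\ge|\langle s',h'_{k'}\rangle|-\|s'-s\|\,\|h'_{k'}\|\nonumber\\
&\ge\rho\left[\tfrac34\|a'_{k'}\|^2-\tfrac\sigma2\|a'_{k'}\|-o(1)\right]\ge\sigma^2\rho .
\end{align}
Hence $|\langle h_k,h'_{k'}\rangle|\ge\sigma^2/K$ for some $k$. The Cauchy--Schwarz inequality gives the bound on $\|a_k\|$, and Eq.~\eqref{eq:vdc} with $W=[0,1]$ gives Eq.~\eqref{eq:track}.
\end{proof}

\paragraph*{Clean probes.}
For a harmonic with $\|a_k\|\ge\sigma^2/(2K)$, consider the function
\begin{equation}
\min\Big\{\max_I|a_{Ik}(x)|,\ \min_{k'\ne k}|f_k(x)-f_{k'}(x)|\Big\}.
\end{equation}
It has at most $Kz=b$ zeros, by A2 and Lemma~\ref{lem:an}(i). Its $(b+1)$th smallest value over the probes is thus positive. This value is continuous on the compact set of sources with $\|a_k\|\ge\sigma^2/(2K)$, so it is at least some $\alpha>0$. We call $(k,r)$ \emph{clean} if the function is at least $\alpha$ at $y_r$. Each such harmonic of the true signal is clean at all but at most $b$ probes.

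\paragraph*{The noise.}
We claim that, for a large enough $C_1$, the following bounds hold together with probability at least $1-1/N$:
\begin{align}
\|n\|&\le N,\label{eq:n1}\\
\left|\avg_W\!\left[n_I\ee^{-2\pi iN\psi}\right]\right|&\le2\tau/\sqrt w,\label{eq:n2}\\
|\langle n,s'-s\rangle|&\le\tau\|s'-s\|+1 .\label{eq:n3}
\end{align}
The second is asserted for every window and trial phase that the algorithm could use, and the third for every template $s'$.

The first bound follows because $\|n\|^2$ is a $\chi^2$ variable with $16N$ degrees of freedom. The average in Eq.~\eqref{eq:n2} is a complex Gaussian of total variance at most $4/w$, so each instance fails with probability at most $4\ee^{-\tau^2/2}$. The possible windows, seeds and cell centers form a fixed set of size $N^{O(1)}$. A union bound over this set also covers the adaptive choice of cells.

For Eq.~\eqref{eq:n3}, apply the Gaussian tail bound to a parameter grid of spacing $N^{-4}$, which has $N^{O(1)}$ points. The parameter derivatives of the templates are $O(N^2)$, so every template is within $O(N^{-2})$ of a grid template. Equation~\eqref{eq:n1} controls the remainder. This proves the claim.

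We work on this event and set $C_0=8C_1/\alpha$. Since $w\ge\ell$, Eq.~\eqref{eq:snr} makes the right side of Eq.~\eqref{eq:n2} at most $\alpha\rho/4$.

\paragraph*{The peak lists.}
Say that $\psi$ \emph{follows} harmonic $k$ on $W$ if two conditions hold. First, $N(\psi-\phi_k)$ stays within $1/20$ of a constant on $W$. Second, the frequency of $\psi$ is within $1/(Nw)$ of $f_k(y_r)$.

\begin{lemma}
\label{lem:lists}
There are constants $\Gamma_1\ge1$ and $0<w_*\le\frac12$ with the following property for $\ell\le w\le w_*$. If $(k,r)$ is clean and some trial phase follows $k$, then $f_k(y_r;\theta)$ is within $3\Gamma_1/(Nw)$ of $\mathcal L_r$.
\end{lemma}

\begin{proof}
Let $\psi$ follow $k$, and use a channel with $|a_{Ik}(y_r)|\ge\alpha$. Harmonic $k$ contributes to $\avg_W[s_I\ee^{-2\pi iN\psi}]$ a term of modulus at least $\rho\,[\alpha\cos(\pi/10)-Cw]$. Every other harmonic differs from $\psi$ in frequency by at least $\alpha/2$ at $y_r$. Since $Nw\ge N^{2/3}$, it contributes $o(\rho)$ by Eq.~\eqref{eq:vdc}. For a small enough $w_*$, the total has modulus at least $3\alpha\rho/4$. Including the noise, $\mathcal Z(\psi)\ge\alpha\rho/2$.

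Any phase picked while $\psi$ is still present has at least this score. The signal alone then contributes at least $\alpha\rho/4$ to it, and some single harmonic at least $\alpha\rho/(4K)$. By Eq.~\eqref{eq:vdc}, the picked frequency lies within $\Gamma_1/(Nw)$ of that harmonic at $y_r$, for a constant $\Gamma_1\ge1$. This fixes $\Gamma_1$.

Suppose that $\psi$ is never deleted. Then $K$ picks are made, and their frequencies are more than $2\Gamma_1/(Nw)$ apart. They must lie near $K$ different harmonics, so one lies within $\Gamma_1/(Nw)$ of $f_k(y_r)$. That pick deletes $\psi$, a contradiction. Hence some listed frequency is within $2\Gamma_1/(Nw)$ of the frequency of $\psi$, and the lemma follows.
\end{proof}

We now set $\Gamma=3\Gamma_1+\Gamma_2$, which fixes the last constant.

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Close templates survive.} Suppose that the current lists satisfy the conclusion of Lemma~\ref{lem:lists} for all clean pairs. We show that every cell containing the parameter $\theta'$ of a close template passes.

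Fix a unit vector $v$. Equation~\eqref{eq:sigma}, applied to $(\theta',\xi')$, gives a harmonic $k'$ and $b+1$ probes. Lemma~\ref{lem:close} gives a true harmonic $k$ with nearly the same track. At least one of these probes, say $r$, is clean for $k$. Then $f_{k'}(y_r;\theta')$ is within $\Gamma/(Nw)$ of $\mathcal L_r$, so $(k',r)$ is matched at the cell center. Moreover,
\begin{equation}
|v\cdot\g_{k'r}(\theta_c)|\ge2\sigma-L\delta\ge\sigma .
\end{equation}
As $v$ was arbitrary, Eq.~\eqref{eq:test} holds.

It remains to check that at each step some trial phase follows each true harmonic. In step 1, round the Taylor coefficients of $\phi_k$ at $y_r$ toward zero onto the seed grid. The frequency changes by at most $1/(40N\ell)$, and $N\psi$ changes by at most $\sum_j2^{-j}/40\le1/40$. The Taylor remainder is $O(N\ell^{q+1})=o(1)$. Thus the rounded polynomial follows $k$.

In step 3, by induction, one of the new cells contains the true $\theta$, since $s$ is itself close. For its center, $|f_k(x;\theta_c)-f_k(x;\theta)|\le1/(10Nw)$ at all $x$. Hence $\phi_k(\cdot\,;\theta_c)$ follows $k$. We conclude that $\mathcal R$ contains every close template.

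\emph{The maximum and the posterior lie in $\mathcal R$.} For any template, put $\Delta=\|s'-s\|$. Equation~\eqref{eq:n3} gives
\begin{equation}
\label{eq:lik}
\left|\Lambda(\vartheta')-\Lambda(\vartheta)+\tfrac12\Delta^2\right|\le\tau\Delta+1 .
\end{equation}
Therefore $\Lambda(\vartheta')\ge\Lambda(\vartheta)-1$ implies $\Delta\le2\tau+2$. Since $\tau=o(\rho)$, every such template is close, including every global maximizer.

Outside $\mathcal R$ we have $\Delta>\sigma\rho/2\ge4\tau$, and so
\begin{equation}
\Lambda(\vartheta')-\Lambda(\vartheta)\le1-\sigma^2\rho^2/16 .
\end{equation}
On the points within $N^{-4}$ of $\vartheta$, this difference is at least $-2$, and these points have prior mass at least $N^{-C}$. The posterior mass outside $\mathcal R$ is thus at most $N^C\ee^{3-\sigma^2\rho^2/16}\le\ee^{-c\rho^2}$.

\emph{The polynomial is accurate.} The last window exceeds $w_*/2$, so the kept cells have side $\delta=O(1/N)$. Write $\theta=\theta_c+\delta u$. For complex $(u,\xi)$ in a fixed neighborhood of the real box, $N\operatorname{Im}\phi_k=O(1)$. Hence $X=\langle d,s/\rho\rangle$ and $Y=\|s/\rho\|^2$ extend analytically to this neighborhood, with $|X|\le C\|d\|\le CN$ and $|Y|\le C$.

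Chebyshev interpolation of a function that is analytic and bounded in a fixed ellipse around an interval converges geometrically \cite[Thm.~8.2]{Trefethen}. Apply this in each variable. Since $\rho\le N$, a degree $O(\ln N)$ gives $|\widetilde\Lambda-\Lambda|\le1/(8N)$ on $\mathcal R$. This proves the bound on $\Lambda(\hat\vartheta)$ and the total variation bound. Equation~\eqref{eq:lik} then gives $\|s(\hat\vartheta)-s\|\le2\tau+2$.

\emph{Detection.} Taking $s'=0$ in Eq.~\eqref{eq:lik} shows that $\Lambda(\vartheta)\ge\rho^2/4$. Thus $\Lambda(\hat\vartheta)>\tau^2$, which completes (b). In pure noise, Eq.~\eqref{eq:n3} with $s=0$ gives $\Lambda\le\tau^2/2+1$ for all templates, which proves (c).

\emph{Cost.} Step 1 costs $O(N^\gamma\ln N)$. By Lemma~\ref{lem:count}, each subdivision produces at most $2^DQ$ cells, for any data. Step 2 therefore costs $O(\ln N)$. Each round of step 3 costs $O(Nw)$, and these costs sum to $O(N)$. The interpolation needs $O((\ln N)^{D+D_\xi})$ evaluations of $X$ and $Y$.

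For the maximization we use the following result of Renegar \cite{Renegar}. In a fixed number of variables, the solvability of a system of polynomial inequalities can be decided with a number of operations polynomial in their number and degree. We bisect first on the value of $\widetilde\Lambda$ and then on each coordinate. On the event considered above, $\widetilde\Lambda$ and, by Markov's inequality for polynomials, its gradient are at most $N^C$. A preset number $O(\ln N)$ of bisections thus reaches the required accuracy, at polylogarithmic cost. This proves (a).
\end{proof}

\subsection{Comparison with power matching}

Let $d_i$, $s_i$ and $n_i$ be the short-time Fourier coefficients of the whitened data, signal and noise, normalized so that $\mathbb E|n_i|^2=1$. The segment length is arbitrary, and the taper has a fixed shape of bounded variation. Up to a constant, the statistic of Ref.~\cite{Strub} for a template $s'$ is $\mathcal S_\lambda$, where
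\begin{equation}
\label{eq:S}
(\mathcal S_\lambda)^\lambda=\frac{\sum_i|s_i'|^\lambda|d_i|^\lambda}{\big(\sum_i|s_i'|^{2\lambda}\big)^{1/2}} .
\end{equation}
Ref.~\cite{Strub} uses $\lambda=3$ and notes that the method is restricted to loud signals. The following result quantifies this restriction.

\begin{proposition}
Suppose that every harmonic of the source chirps, that is, $\partial_xf_k\ne0$ on $[0,1]$.

(a) If $\lambda\ge1$ is fixed and $\rho=o(N^{1/4})$, the mean of $(\mathcal S_\lambda)^\lambda$ equals its pure-noise value times $1+o(1)$, uniformly over templates.

(b) Use disjoint rectangular segments, and omit the zero and Nyquist bins. If $\rho=o(N^{1/8})$, then for any test based on the magnitudes $|d_i|$, the detection probability exceeds the false-alarm probability by at most $o(1)$. This holds even if the source parameters are known.
\end{proposition}

\begin{proof}
As a function of the sample index, the phase of each harmonic has a second derivative of order $1/N$. Van der Corput's second derivative test \cite[Thm.~5.9]{Titchmarsh} bounds its exponential sum over at most $8N$ consecutive samples by $C\sqrt N$. Partial summation accounts for the amplitude and the taper. For a segment of $m$ samples,
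\begin{equation}
\label{eq:pixel}
|s_i|\le C\rho\,\frac{\min(m,\sqrt N)}{\sqrt{mN}}\le C\rho N^{-1/4}.
\end{equation}

By Minkowski's inequality, $(\mathbb E|d_i|^\lambda)^{1/\lambda}$ differs from $(\mathbb E|n_i|^\lambda)^{1/\lambda}\ge c$ by at most $|s_i|$. Substituting in Eq.~\eqref{eq:S} proves (a).

In (b), the $n_i$ are independent standard complex Gaussians. The likelihood ratio of the magnitudes is $\prod_i\ee^{-|s_i|^2}I_0(2|s_i||d_i|)$. Its second moment in noise is
\begin{equation}
\prod_iI_0(2|s_i|^2)\le\exp\sum_i|s_i|^4\le\ee^{C\rho^4/\sqrt N},
\end{equation}
by Eq.~\eqref{eq:pixel} and $\sum_i|s_i|^2\le\|s\|^2$. This tends to one, so the total variation distance between the two hypotheses tends to zero.
\end{proof}

Thus Algorithm~\ref{alg} runs in near-linear time at SNRs where the mean landscape of power matching is set by the noise. For $\beta<1/8$, it also succeeds where no statistic of the magnitudes in (b) can.

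\subsection{Computational cost}

Table~\ref{tab} lists the cost exponent for several SNRs. For comparison, it includes the usual counting estimate for a full semi-coherent grid \cite{BradyCreighton,Gair04}. With $N_{\rm seg}$ segments, that search needs $\rho\sim N_{\rm seg}^{1/4}$ and about $(N/N_{\rm seg})^D$ templates, which gives the exponent $D(1-4\beta)$.

\begin{table}[h]
\caption{Exponent of $N$ in the cost at SNR $N^\beta$, ignoring logarithms. The second column is proved in Theorem~\ref{thm}. The last two are counting estimates. A coherent grid has exponent $D$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & This work & \multicolumn{2}{c}{Semi-coherent grid}\\
$\beta$ & any $D$ & $D=4$ & $D=6$\\ \hline
$1/6$ & $1$ & $4/3$ & $2$\\
$1/8$ & $3/2$ & $2$ & $3$\\
$1/10$ & $2$ & $12/5$ & $18/5$\\
$1/12$ & $5/2$ & $8/3$ & $4$\\
\end{tabular}
\end{ruledtabular}
\end{table}

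The exponent is set by the seed bank, so it is natural to ask whether better filters could reduce it. We say that a bank of unit-norm filters \emph{covers} the prior at SNR $\rho$ if every source of that SNR has $|\langle s,u\rangle|\ge1$ for some filter $u$. This only asks for a response as large as the noise, and the filters may have any shape.

\begin{proposition}
\label{prop:bank}
Suppose that the prior contains a smooth family with parameters $\zeta_1,\dots,\zeta_J$, $J\ge2$, and that at one of its interior points
\begin{equation}
\label{eq:wronski}
\det\big[\partial_x^{\,j}\partial_{\zeta_l}\phi_k\big]_{j,l=1}^{J}\ne0
\end{equation}
for all $k$ and all $x\in[0,1]$. If $\rho=o(N)$, every covering bank has at least $cN^J/\rho^{J(J+1)}$ filters.
\end{proposition}

\begin{proof}
We use a theorem of H\"ormander \cite{Hormander} for $J=2$ and of Bak and Lee \cite{BakLee} for $J\ge3$. Let $\chi(\zeta,x)$ be smooth and compactly supported, and let a smooth real phase $\phi$ satisfy Eq.~\eqref{eq:wronski} on its support. Then, for $P=J(J+1)$,
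\begin{equation}
\label{eq:BL}
\int\left|\int\ee^{2\pi iN\phi}\chi\,U(x)\,dx\right|^Pd\zeta\le CN^{-J}\|U\|_{L^2}^P .
\end{equation}

Given a filter $u$, let $U_I$ be the step function equal to $u_I^*(x_j)$ on the interval of length $1/n_s$ around $x_j$. Then $\sum_I\|U_I\|_{L^2}^2=1$. Define the smooth amplitudes
\begin{equation}
\tilde a_{Ik}=a_{Ik}\,\frac{\pi f_k/8}{\sin(\pi f_k/8)} .
\end{equation}
By Taylor expansion, the mean of $\tilde a_{Ik}\ee^{2\pi iN\phi_k}$ over that interval equals the sample of $h_k$ at $x_j$, up to $O(1/N)$. Hence
\begin{equation}
\frac{\langle s,u\rangle}{\rho}=\sum_{I,k}\int_0^1\tilde a_{Ik}\,\ee^{2\pi iN\phi_k}U_I\,dx+O(1/N).
\end{equation}

Restrict $\zeta$ to a small fixed cube on which Eq.~\eqref{eq:wronski} holds. Apply Eq.~\eqref{eq:BL} to each term, with $\chi$ equal to $\tilde a_{Ik}$ times a smooth cutoff. By Chebyshev's inequality, the sources with $|\langle s,u\rangle|\ge1$ fill a volume of at most $C\rho^PN^{-J}$. Covering the cube requires the stated number of filters.
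\end{proof}

The case $J=2$ applies to any adiabatic inspiral whose harmonics chirp, whatever its fluxes. Shifting the source in time and changing its mass ratio gives $f_k=\omega_k(\zeta_1+\zeta_2x)$ for fixed functions $\omega_k$. The determinant in Eq.~\eqref{eq:wronski} is then $(d\omega_k/d\zeta_1)^2\ne0$. A covering bank therefore needs $cN^2/\rho^6$ filters, and it cannot have near-linear size for any $\beta<1/6$.

When Eq.~\eqref{eq:wronski} holds with $J=q$, the lower bound at the SNR of Eq.~\eqref{eq:snr} is $N^{\gamma(\beta)}$ up to logarithms. The seed bank is then optimal in its exponent. These bounds concern individual linear filters, and they do not apply to searches that add the power of many filters.

\section{Conclusions}

We have given a deterministic EMRI pipeline that provably goes from a wide prior to the global likelihood maximum and the full posterior. Its cost is near-linear in the number of cycles at SNR of order $N^{1/6}\sqrt{\ln N}$, and the exponent $1/6$ is sharp for banks of linear filters. Secondary maxima affect only a constant in the cost. The number of parameters affects only constants and logarithms, so generic Kerr models satisfying A1--A3 have the same exponents as Schwarzschild models.

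The advance over Refs.~\cite{Strub,Speri26,Zou26,Cutler26} lies in this guarantee and its scaling. We have not implemented the pipeline, and we do not claim a numerical SNR threshold at $N\sim10^5$. Our constants come from compactness arguments and may be large, especially for many harmonics or a poorly conditioned Fisher matrix. The analysis also assumes known Gaussian noise, exact templates and an analytic inspiral, which excludes the plunge and transient resonances. For relativistic models, A1--A3 remain hypotheses to be checked. Evaluating the constants for such models and testing the pipeline on injections are the natural next steps.

\appendix

\section{Analytic families}
\label{app:analytic}

We prove Lemma~\ref{lem:an}. The first step is a form of Bautin's finiteness argument; see Ref.~\cite{RY}.

The ring of germs of analytic functions at a point is Noetherian. The ideal generated by $G,\partial_xG,\partial_x^2G,\dots$ is therefore generated by finitely many of them. Near each point of $[0,1]\times\mathcal K$, some $\partial_x^{\kappa+1}G$ is thus a combination of lower derivatives with analytic coefficients. Differentiating shows that the same holds for every larger $\kappa$. A finite cover then gives one $\kappa\ge1$ and one $C$ with
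\begin{equation}
\label{eq:ode}
|\partial_x^{\kappa+1}G|\le C\sum_{j=0}^{\kappa}|\partial_x^jG|
\quad\text{on }[0,1]\times\mathcal K .
\end{equation}

For $W=[x_0,x_0+w]$, set $F(y)=Nw\,G(x_0+wy)$ with $0\le y\le1$. Since $w\le1$, the function $F$ satisfies Eq.~\eqref{eq:ode} with the same constant. Let $H$ be the maximum over $y$ of the norm of $(F,F',\dots,F^{(\kappa)})$. By Gronwall's inequality, this norm is at least $cH$ at every $y$. All derivatives up to order $\kappa+1$ are at most $CH$.

We can therefore divide $[0,1]$ into a bounded number of intervals, on each of which one derivative $F^{(j)}$, $j\le\kappa$, has modulus at least $cH$. If $F\not\equiv0$, Rolle's theorem allows at most $\kappa$ zeros in each interval. Taking $W=[0,1]$ proves (i).

For (ii), consider first $\int_0^1B\,\ee^{2\pi iN\Psi}dy$, in which $N\Psi$ has derivative $F$. Assume $H\ge1$, since otherwise the trivial bound suffices. Van der Corput's lemma \cite[Ch.~VIII]{Stein} states that a phase whose derivative of order $j+1\ge2$ is at least $cH$ in modulus gives an integral of at most $C\|B\|_{C^1}H^{-1/(j+1)}$. This handles the intervals with $j\ge1$. On those with $j=0$, integration by parts and $|F'|\le CH$ give $C\|B\|_{C^1}/H$. As $H\ge Nw\max_W|G|$, the integral obeys Eq.~\eqref{eq:vdc}.

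It remains to compare the sum with the integral. By Euler's summation formula,
\begin{align}
&\sum_{x_j\in W}B\,\ee^{2\pi iN\Psi}-n_s\int_WB\,\ee^{2\pi iN\Psi}dx\nonumber\\
&\qquad=2\pi i\int_W\varsigma\,NGB\,\ee^{2\pi iN\Psi}dx+O(\|B\|_{C^1}),
\end{align}
where $\varsigma$ is a sawtooth function of period $1/n_s$ and zero mean. Its $m$th Fourier coefficient is $O(1/|m|)$. Since $|G|\le4$, we have $|NG+mn_s|\ge|m|n_s/2$ for $m\ne0$. One integration by parts bounds the $m$th term by $C\|B\|_{C^1}/m^2$, and these bounds are summable.

The window contains $n_sw+O(1)$ samples, so the sample average and the integral average differ by $O(\|B\|_{C^1}/(Nw))$. Because $1+Nw\max_W|G|\le5Nw$, this error is also within the bound \eqref{eq:vdc}. \hfill$\square$

\section{Leading-order eccentric inspirals}
\label{app:kludge}

Consider Peters' evolution \cite{Peters} with the leading periapsis precession. In geometric units, with the semi-latus rectum $p$ in units of $M$ and eccentricity $0<e<1$,
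\begin{align}
\Omega_r&=\frac1M\left(\frac{1-e^2}{p}\right)^{3/2},\qquad
\frac{\Omega_\varphi}{\Omega_r}=1+\frac3p,\\
\dot p&=-\frac{64}{5}\frac{\mu}{M^2}\frac{(1-e^2)^{3/2}}{p^3}\left(1+\frac78e^2\right),\\
\frac{d\ln p}{d\ln\Omega_r}&=-\frac23\,\frac{(1-e^2)(1+\frac78e^2)}{1+\frac{73}{24}e^2+\frac{37}{96}e^4}.\label{eq:ratio}
\end{align}
The harmonics have angular frequencies $m_\varphi\Omega_\varphi+m_r\Omega_r$. We take $T\propto N$ and $\theta=(M,N\mu,p_0,e_0)$, so that the slow functions do not depend on $N$. The trajectories solve analytic differential equations, and A1 holds for analytic amplitudes. The ratio $\Omega_\varphi/\Omega_r$ increases strictly with time, which gives A2.

The two frequencies and their time derivatives at $t=0$ determine $\theta$ smoothly. Indeed, the frequency ratio gives $p$ and $\dot p$, and hence the left side of Eq.~\eqref{eq:ratio}. On its right side, the numerator is positive and strictly decreasing in $e^2$, while the denominator is increasing. The quotient thus has a nonzero derivative and determines $e$. Then $\Omega_r$ gives $M$, and $\dot p$ gives $\mu$.

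Consequently, no direction $v\ne0$ leaves both frequency tracks unchanged to first order. Assumption A3 therefore holds at every point where two harmonics with linearly independent $(m_\varphi,m_r)$ have nonzero amplitude.

\end{document}
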